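\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,xspace}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\abspe}{\mbox{\textsf{Abs-PE}}\xspace}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\clip}{clip}

\title{Pacing Equilibria in Arbitrary Mechanisms:\\
Existence, Exact Budget Clearing, and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platforms enforce campaign budgets by scaling down bids, a practice known as pacing. Afiouni and Kroer proved that an abstract mechanism has a pacing equilibrium, up to tie-breaking, if no buyer's payment falls when her opponents lower their bids. We strengthen this theorem in two ways. First, existence needs no monotonicity: it holds for every individually rational mechanism. Second, under their hypothesis alone, the equilibrium can be chosen to dominate every budget-feasible pacing vector, and ties can be resolved constructively. Using $O(n^3\delta^{-1}\log R)$ black-box runs of a possibly discontinuous mechanism, we compute a lottery over $n+1$ pacing vectors, all within a factor $1-\delta$ of one another, under which nobody overspends and every paced buyer spends \emph{exactly} her budget in expectation. Here $n$ is the number of buyers and $R$ bounds the ratio of values to budgets.

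We then ask when the dependence on accuracy can be made logarithmic, and answer this for every subset of the five payment assumptions of Afiouni and Kroer. Without opponent monotonicity, finding an approximate equilibrium takes exponentially many runs. With it alone, the number of runs is quasi-polynomial but not polynomial. Adding any one of three of the other assumptions makes it polynomial, while adding the fourth does not.
\end{abstract}

\section{Introduction}

An advertiser on a large platform reports values and a budget, and the platform bids on her behalf. To keep her within budget, it multiplies all of her values by one number in $[0,1]$, her \emph{pacing multiplier}. Each buyer's spending depends on everyone's multipliers, so the platform has to solve an equilibrium problem. In a \emph{pacing equilibrium}, nobody overspends, and bids are scaled down only for buyers whose budgets are exhausted.

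For single-item auctions this problem is well understood. First-price pacing equilibria solve a convex program and dominate all other budget-feasible multipliers~\citep{fppe}. Second-price pacing equilibria exist~\citep{sppe} but are PPAD-hard to compute~\citep{ckk}. In both formats, budgets can be exhausted exactly only if ties are split in the right proportions.

Afiouni and Kroer~\citep{ak} extended the theory to mechanisms given only by an allocation rule and a payment rule. Their main theorem gives a pacing equilibrium, under a suitable tie-breaking rule, whenever payments satisfy \emph{opponent inverse monotonicity}: weaker competition never reduces what a buyer pays. The proof adds noise of size $\delta$ to the bids and extracts a limit as $\delta\to0$, so it does not say how to find the tie-breaking proportions. Their adjustment dynamics need further assumptions and meet budgets only approximately. This leads to the question we study:
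\begin{quote}
\textit{What must a mechanism satisfy for a pacing equilibrium to exist, and what must it satisfy for the platform to find one, together with the tie-breaking that clears the budgets?}
\end{quote}
Existence turns out to require only individual rationality. The role of opponent inverse monotonicity is to provide a greatest equilibrium and an efficient way to clear budgets.

\subsection{Contributions}

We treat the mechanism as a black box. A \emph{run} submits one vector of multipliers and observes the payments. There are $n$ buyers, and $R$ bounds the ratio of values to budgets.

\subsubsection{Existence without monotonicity, and a greatest equilibrium with it.}
Every individually rational mechanism has a pacing equilibrium under a tie-breaking rule that mixes at most $n+1$ outcomes at a single bid profile (Theorem~\ref{thm:exist}). This removes the monotonicity hypothesis of~\citep{ak}, together with their conditions on zero and vanishing bids. When the hypothesis does hold, we obtain an equilibrium that is the greatest budget-feasible vector. In~\citep{ak} this property is proved for the smoothed mechanism, and for the original one only under an additional strict monotonicity condition on the tie-broken payments.

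\subsubsection{Exact budget clearing.}
Our main technical result is a finite algorithm behind this equilibrium (Theorem~\ref{thm:alg}). Under opponent inverse monotonicity alone, it finds a lottery over multipliers that differ by a factor of at most $1-\delta$ and clear all budgets exactly. It makes $O(n^3\delta^{-1}\log R)$ runs, whatever the numerical precision of the payments. For comparison, the last-iterate guarantee of~\citep{ak} needs an additional scaling assumption, takes the expected payments of the smoothed mechanism as input, and uses on the order of $nR\log R/(\delta\gamma)$ rounds to meet budgets up to a factor $1\pm\gamma$. Under two further assumptions, which standard first-price auctions satisfy, we clear budgets exactly in $O(n^4\log(\delta^{-1}\log R))$ runs (Theorem~\ref{thm:scaling}).

\subsubsection{A classification at high accuracy.}
One would like a bound polynomial in $n$ and $\log(R/\delta)$ under opponent inverse monotonicity alone. We show that there is none, even if budgets need only be met approximately. More generally, Theorem~\ref{thm:class} determines, for each of the $32$ subsets of the five assumptions in~\citep{ak}, whether the number of runs is polynomial, quasi-polynomial, or at least exponential. This theorem is proved by reductions to and from known fixed-point results. The other results use nothing beyond Brouwer's theorem and linear algebra.

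\subsection{Implications for Platform Design}

The lottery that we compute leaves the mechanism untouched. A platform can implement it by dividing identically distributed traffic among $n+1$ nearly equal pacing vectors, with no knowledge of where the reserves, thresholds or ties of the mechanism lie. This has two costs. The algorithm is centralized, unlike the dynamics of~\citep{borgs,ak}. In addition, the bid perturbations are correlated across buyers and chosen by the algorithm, whereas smoothing draws them independently.

\subsection{Additional Related Literature}

Obtaining an equilibrium by letting tie-breaking adjust goes back to Simon and Zame~\citep{sz}. For uniform bid scaling, fixed-point proofs are known for truthful mechanisms~\citep{abm,bchil} and for particular auction formats~\citep{sppe,dlpst}. Our proof of unconditional existence is a short argument of the same kind. The only change is that piecewise-linear interpolation replaces continuous noise, so that no regularity of the mechanism is needed.

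Our algorithm adapts Orlin's method for submodular function minimization~\citep{orlin}. From it we take the convex combination of integer labelings that differ by at most one, the rule of advancing a labeling of least sum, the linear system with a Z-matrix, and the way progress is counted. We show that this scheme needs neither a submodular function nor a conserved total, and we add an opening rule that yields dominance over all feasible vectors. The closest recent result is due to Chen and Daskalakis~\citep{cd}, who compute concentrated distributions that are approximate fixed points in expectation for $\ell_1$-nonexpansive maps. Our lotteries are exact objects of this kind, obtained from order properties alone. Oracle algorithms for gross-substitutes markets~\citep{bgh,ghv} are also related. They use Walras' law, which has no counterpart under our hypothesis, and they clear markets approximately.

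The classification builds on query bounds for Brouwer fixed points~\citep{bab}, Tarski fixed points~\citep{cglry,cgly}, and contractions~\citep{cly,hlsw}, and on the link between order preservation and nonexpansiveness found by Crandall and Tartar~\citep{ct}.

\section{Model}\label{sec:model}

We use the model of~\citep{ak}, without its conditions on zero and vanishing bids. The buyers are $N=\{1,\dots,n\}$, and the outcomes form a compact set $X\subseteq\mathbb R^d$. Buyer $i$ has a budget $B_i>0$ and a valuation $v_i:X\to[0,\bar V]$. A mechanism $\mathcal M=(x,p)$ maps a profile $b$ of reported valuations to an outcome $x(b)$ and payments $p(b)\ge0$. It is \emph{individually rational}: $p_i(b)\le b_i(x(b))$. A pacing vector $a\in[0,1]^n$ produces the bids $a\cdot v=(a_iv_i)_{i\in N}$. We write $P(a)=p(a\cdot v)$, $P_G=\sum_{i\in G}P_i$ for $G\subseteq N$, and $\Rev=P_N$. Individual rationality gives
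\begin{equation}\label{eq:ir}
0\le P_i(a)\le a_i\bar V .
\end{equation}
Let $R=\max\{2,\bar V/\min_iB_i\}$. Vector inequalities, roundings and powers are coordinate-wise, $e_i$ is the $i$th unit vector, and $\log$ has base two. Arithmetic operations and comparisons on real numbers have unit cost.

\begin{definition}[Pacing equilibrium]
A vector $\alpha\in[0,1]^n$ is \emph{budget-feasible} if $P(\alpha)\le B$. It is an \abspe if, in addition, $P_i(\alpha)<B_i$ implies $\alpha_i=1$.
\end{definition}

\begin{definition}[Tie-breaking~\citep{bchil,ak}]
A \emph{limit outcome} at $b$ is a limit of $(x(b^m),p(b^m))$ along bid profiles $b^m$ converging uniformly to $b$. A \emph{tie-breaking rule} assigns to each $b$ a convex combination of limit outcomes at $b$.
\end{definition}

\paragraph{Assumptions.}
We list the five conditions of~\citep{ak} in their original order. None is imposed unless stated. We need them only for the original mechanism, and only at bids of the form $a\cdot v$.

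\begin{assumption}[Opponent inverse monotonicity]\label{a1}
If $a'\le a$ and $a'_i=a_i$, then $P_i(a')\ge P_i(a)$.
\end{assumption}
\begin{assumption}[Collective strict monotonicity]\label{a2}
If $a'_i<a_i$ for $i\in G$, $a'_i=a_i$ for $i\notin G$, and $P_G(a')>0$, then $P_G(a')<P_G(a)$.
\end{assumption}
\begin{assumption}[Monotone revenue]\label{a3}
If $a'\le a$, then $\Rev(a')\le\Rev(a)$.
\end{assumption}
\begin{assumption}[Common-scale responsiveness]\label{a4}
For some $\kappa>0$, $P_i(\theta a)\le\theta^{\kappa}P_i(a)$ for all $i$, $a$ and $\theta\in(0,1]$.
\end{assumption}
\begin{assumption}[Own-bid responsiveness]\label{a5}
For some $\kappa'>0$, $P_i(\theta a_i,a_{-i})\le\theta^{\kappa'}P_i(a)$ for all $i$, $a$ and $\theta\in(0,1]$.
\end{assumption}

\section{Existence and Construction of \abspe}\label{sec:exist}

We proceed in three steps. We first restrict each buyer to finitely many multipliers and allow lotteries over neighboring ones. Under Assumption~\ref{a1}, we then construct such a lottery by descending from unpaced bids. Finally, we refine the sets of multipliers to obtain an \abspe.

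\subsection{Ladder Equilibria}

A \emph{ladder} gives each buyer $i$ multipliers $1=r_i(0)>r_i(1)>\dots>r_i(K_i)\ge0$, called \emph{rungs}, with $r_i(K_i)\bar V\le B_i$. Its \emph{height} is $H=\sum_iK_i$. For $z\in\Gamma=\prod_i\{0,\dots,K_i\}$, let $r(z)=(r_i(z_i))_{i\in N}$ and define the excess spending
\[
g(z)=P(r(z))-B .
\]
Note that larger indices mean lower bids. By~\eqref{eq:ir}, $g_i(z)\le0$ whenever $z_i=K_i$. For a distribution $\mu$ on $\Gamma$, write $g(\mu)=\mathbb E_{z\sim\mu}[g(z)]$.

\begin{definition}[Ladder equilibrium]
A distribution $\mu$ on $\Gamma$ is a \emph{ladder equilibrium} if, for every buyer $i$:
\begin{itemize}
\item on $\supp\mu$, the index $z_i$ takes one value or two consecutive values;
\item $g_i(\mu)\le0$;
\item if $g_i(\mu)<0$, then $z_i=0$ for all $z\in\supp\mu$.
\end{itemize}
\end{definition}

Thus a buyer who is paced with positive probability spends exactly her budget in expectation. The main example is the \emph{$\delta$-ladder}, for $\delta\in(0,\frac12]$:
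\[
r_i(k)=(1-\delta)^k,\qquad K_i=K=\lceil\delta^{-1}\ln R\rceil+1 .
\]
It satisfies $(1-\delta)^{K-1}\bar V\le B_i$. An equilibrium on it corresponds to a $\delta$-smooth \abspe of~\citep{ak}, with the uniform noise on $[1-\delta,1]^n$ replaced by a finite lottery in the same range.

\begin{proposition}[Existence on a ladder]\label{prop:ladder}
For every individually rational mechanism and every ladder, there is a ladder equilibrium supported on at most $n+1$ points.
\end{proposition}

\subsection{The Descending Lottery Algorithm}

Proposition~\ref{prop:ladder} rests on Brouwer's theorem. Under Assumption~\ref{a1}, a natural procedure is to move overspending buyers down their ladders. Doing so one buyer at a time need not terminate, because each move passes excess spending to other buyers, who may pass it back. We therefore move several buyers at once, at rates given by a linear system. The following elimination lemma is in the spirit of~\citep{chandra,orlin}.

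\begin{lemma}\label{lem:z}
Let $C$ be a square matrix of order at most $n$ with nonpositive off-diagonal entries, and let $q\ge0$. In $O(n^3)$ operations one can find $t\ge0$ such that either \emph{(a)} $Ct=q$, or \emph{(b)} $t\ne0$ and $Ct\le0$.
\end{lemma}

Algorithm~\ref{alg} keeps a lottery $\mu$ and, for each buyer, the index $h_i$ of her lowest \emph{open} rung. We write $\chi_z$ for the point mass at $z$, and call $|z|=\sum_iz_i$ the \emph{depth} of $z$.

\begin{algorithm}[h]
\caption{Descending lottery}\label{alg}
\begin{algorithmic}[1]
\State $h\gets0$, $\mu\gets\chi_0$
\While{$g_i(\mu)>0$ for some $i$}
\State \textbf{Open.} Increase $h_i$ by one for each $i$ with $g_i(\mu)>0$ and $z_i=h_i$ for all $z\in\supp\mu$.
\State \textbf{Select.} Let $L_i=\{z\in\supp\mu:z_i=h_i-1\}$ and $A=\{i:L_i\neq\emptyset\}$. For $i\in A$, let $w^i$ be the lexicographically first point of least depth in $L_i$.
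\State \textbf{Solve.} Get $t$ from Lemma~\ref{lem:z}, with $C_{ji}=g_j(w^i)-g_j(w^i+e_i)$ and $q_j=g_j(\mu)$ for $i,j\in A$.
\State \textbf{Move.} $\mu\gets\mu+s\sum_{i\in A}t_i(\chi_{w^i+e_i}-\chi_{w^i})$, where $s$ is as large as possible subject to nonnegativity of the result and, in case (a), to $s\le1$.
\State \textbf{Prune.} Replace $\mu$ by a vertex of the polytope of distributions $\nu$ on $\supp\mu$ that satisfy, for each $i$ with $h_i\ge1$, the constraint $g_i(\nu)\ge0$, with equality if $g_i(\mu)=0$.
\EndWhile
\State \Return $\mu$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Exact budget clearing]\label{thm:alg}
Under Assumption~\ref{a1}, on any ladder of height $H\ge1$, Algorithm~\ref{alg} returns a ladder equilibrium $\mu$ supported on at most $n+1$ points. It uses at most $2n(n+1)H+1$ runs and $O(n^5H)$ operations. Moreover, $r(z)\ge r(y)$ for every $z\in\supp\mu$ and every $y\in\Gamma$ such that $r(y)$ is budget-feasible. On the $\delta$-ladder, the number of runs is $O(n^3\delta^{-1}\log R)$.
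\end{theorem}

The theorem allows payments to be discontinuous, and even to decrease in a buyer's own bid. The reason for the bound is that every point entering $L_i$ is deeper than $w^i$. Each iteration therefore either permanently removes a shallowest point of some $L_i$, or balances all budgets in $A$. For algorithms with the dominance guarantee, linear dependence on the height cannot be avoided.

\begin{proposition}\label{prop:lower}
Fix a ladder with positive rungs. Any deterministic algorithm that, on every instance satisfying Assumption~\ref{a1}, returns a ladder equilibrium with the dominance property of Theorem~\ref{thm:alg} makes at least $H$ runs in the worst case.
\end{proposition}

\subsection{Existence of \abspe}

As the gaps between rungs shrink, the support of a ladder equilibrium collapses to one pacing vector, and the lottery becomes a tie-breaking rule at that vector.

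\begin{theorem}[Existence in every mechanism]\label{thm:exist}
Let $\mathcal M$ be any individually rational mechanism, and fix valuations and budgets.
\begin{enumerate}
\item There is a tie-breaking rule under which an \abspe $\alpha^*$ exists. It agrees with $\mathcal M$ except at the profile $\alpha^*\cdot v$, where it mixes at most $n+1$ limit outcomes.
\item Under Assumption~\ref{a1}, the rule and $\alpha^*$ can be chosen so that $\alpha^*\ge a$ for every $a$ that is budget-feasible in either the original or the tie-broken mechanism. If Assumption~\ref{a3} also holds, the revenue at $\alpha^*$ is at least the revenue at every such $a$.
\end{enumerate}
\end{theorem}

The corresponding revenue guarantee in~\citep{ak} requires Assumptions~\ref{a1}, \ref{a2} and~\ref{a3} for the tie-broken payments. Part~2 dispenses with Assumption~\ref{a2} and places conditions only on the given mechanism.

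\begin{remark}[Sharpness]
The number $n+1$ is optimal. Let each buyer bid alone for her own item of value $1$, in a first-price auction with reserve $\frac12$, and let $B\in(0,\frac12)^n$. An equilibrium must have $\alpha^*=\frac12\one$, and its limit payment vectors lie in $\{0,\frac12\}^n$. Almost every $B$ is outside the convex hull of any $n$ of these vectors.

Part~2 fails without Assumption~\ref{a1}. In a second-price auction between two buyers with value $1$ and budget $\frac14$, both $(1,0)$ and $(0,1)$ are budget-feasible, but every limit outcome at $(1,1)$ has revenue $1$.
\end{remark}

\section{Computation at High Accuracy}\label{sec:high}

The bound of Theorem~\ref{thm:alg} grows linearly in $1/\delta$. We now determine when logarithmic growth is possible.

\subsection{Exact Clearing by Scaling}

Assumptions~\ref{a1}, \ref{a3} and~\ref{a4} hold together, for example, in first-price position auctions with anonymous reserves and a fixed priority order for ties. Under these assumptions, equilibria on a coarse ladder and on a finer one are $O(n)$ rungs apart. As in the scaling algorithms of discrete convex analysis~\citep{murota}, we can then halve the spacing repeatedly and restart near the previous solution.

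\begin{theorem}[Exact clearing in logarithmically many runs]\label{thm:scaling}
Under Assumptions~\ref{a1}, \ref{a3} and~\ref{a4}, an equilibrium on the $\delta$-ladder with at most $n+1$ support points can be computed deterministically with $O(n^4\log(\delta^{-1}\log R))$ runs. Each pacing vector in its support is, in every coordinate, within a factor $(1-\delta)^{\pm(n+1)}$ of the \abspe $\alpha^*$ constructed in Theorem~\ref{thm:exist}.
\end{theorem}

\subsection{Which Assumptions Make Pacing Tractable}

For the classification we relax budget clearing as well, which makes the lower bounds stronger.

\begin{definition}[Approximate equilibrium]\label{def:approx}
Let $\varepsilon\in(0,\frac12]$. An \emph{$\varepsilon$-equilibrium} is a vector $\alpha\in[0,1]^n$ together with a distribution of vectors $a\in\prod_i[(1-\varepsilon)\alpha_i,\alpha_i]$ such that, for each $i$, $\mathbb E[P_i(a)]\le(1+\varepsilon)B_i$, and $\mathbb E[P_i(a)]\le(1-\varepsilon)B_i$ implies $\alpha_i\ge1-\varepsilon$.
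\end{definition}

Equilibria on the $\varepsilon$-ladder are $\varepsilon$-equilibria. So are the $(\varepsilon,\varepsilon)$-approximate equilibria of~\citep{ak}, for which the distribution is uniform.

\begin{theorem}[Classification]\label{thm:class}
Let $\Sigma\subseteq\{1,\dots,5\}$, $n\ge2$ and $\Lambda=\log(R/\varepsilon)$. Consider randomized algorithms that, with probability one, find an $\varepsilon$-equilibrium of every instance satisfying the assumptions in $\Sigma$. The optimal worst-case expected number of runs is:
\begin{enumerate}
\item $2^{\Omega(n)}$ if $1\notin\Sigma$, already for $R=4$ and $\varepsilon=\Theta(1/n)$;
\item at most $\Lambda^{O(\log^2n)}$, and at least $n^{\Omega(\log n)}$ on instances with $\Lambda=O(n)$, if $\Sigma=\{1\}$ or $\Sigma=\{1,5\}$;
\item $O(n^3\Lambda)$ if $\Sigma$ contains $1$ and at least one of $2,3,4$.
\end{enumerate}
The lower bounds hold for continuous single-parameter pay-your-bid mechanisms, even if only $\alpha$ is requested. The upper bounds are deterministic, except that one random real number is drawn when Assumption~\ref{a2} is used in place of Assumption~\ref{a3}.
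\end{theorem}

Part~1 shows that Theorem~\ref{thm:alg} fails if Assumption~\ref{a1} is replaced by all four of the others. Part~3 counts runs only. Its proof reduces the problem to a contraction in $\ell_1$ or $\ell_\infty$, so the recent polynomial-time algorithms for these norms also apply, with larger polynomials. See~\citep{cd} for $\ell_1$, and~\citep{fearnley} for an account of OpenAI's algorithm for $\ell_\infty$.

\section{Conclusion}

Pacing equilibria exist in every individually rational mechanism. Opponent inverse monotonicity yields a greatest equilibrium and lets a platform clear budgets exactly, with a number of runs polynomial in the number of buyers and in the inverse of the allowed bid perturbation. Logarithmic dependence on accuracy requires more, and Theorem~\ref{thm:class} identifies which of the five conditions supply it.

Three gaps remain. Theorem~\ref{thm:alg} and Proposition~\ref{prop:lower} differ by a factor of order $n^2$. The exponents in part~2 of Theorem~\ref{thm:class} differ as they do in the Tarski bounds we invoke. Finally, we do not know whether exact clearing of arbitrary real payments is possible in $\operatorname{poly}(n,\log(R/\delta))$ runs when only one of Assumptions~\ref{a3} and~\ref{a4} accompanies Assumption~\ref{a1}.

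\appendix
\section{Missing Proofs}

\subsection{Missing Proofs from Section~\ref{sec:exist}}

\subsubsection{Proof of Proposition~\ref{prop:ladder}}\label{app:interp}
\begin{proof}
We interpolate on the Freudenthal triangulation. For $u\in\prod_i[0,K_i]$, let $\mu_u$ be the law of $\lfloor u+\theta\one\rfloor$, where the scalar $\theta$ is uniform on $[0,1)$. Coordinate $i$ lies in $\{\lfloor u_i\rfloor,\lceil u_i\rceil\}$ and changes at most once as $\theta$ grows, so $\mu_u$ has at most $n+1$ support points. Put $\hat g(u)=g(\mu_u)$. The roundings of $u$ and $u'$ differ with probability at most $\|u-u'\|_1$, so~\eqref{eq:ir} gives
\begin{equation}\label{eq:lip}
|\hat g_i(u)-\hat g_i(u')|\le\bar V\|u-u'\|_1 .
\end{equation}
Define
\begin{equation}\label{eq:T}
\Phi(u)=u+\hat g(u)/\bar V,\qquad T_i(u)=\min\{K_i,\max\{0,\Phi_i(u)\}\}.
\end{equation}
By Brouwer's theorem, $T$ has a fixed point $u$. If $\hat g_i(u)>0$, then $u_i=K_i$. But then $z_i=K_i$ on $\supp\mu_u$, and so $\hat g_i(u)\le0$, a contradiction. If $\hat g_i(u)<0$, then $u_i=0$, so $z_i=0$ on $\supp\mu_u$. Hence $\mu_u$ is a ladder equilibrium.
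\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:z}}
\begin{proof}
We use induction on the order. The empty system satisfies (a). If $C_{11}\le0$, then $t=e_1$ satisfies (b). Otherwise let $J$ be the remaining indices, and set
\[
C'=C_{JJ}-C_{J1}C_{1J}/C_{11},\qquad q'=q_J-C_{J1}q_1/C_{11}.
\]
Since $C_{J1}\le0$ and $C_{1J}\le0$, the matrix $C'$ has nonpositive off-diagonal entries and $q'\ge0$. Apply induction to obtain $t_J\ge0$. If $C't_J=q'$, set $t_1=(q_1-C_{1J}t_J)/C_{11}\ge0$, which gives $Ct=q$. If $t_J\ne0$ and $C't_J\le0$, set $t_1=-C_{1J}t_J/C_{11}\ge0$, which gives $Ct=(0,C't_J)\le0$. Each level of the recursion takes $O(n^2)$ operations.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:alg}}
\begin{proof}
\emph{Step 1 (invariants).} We show that the following hold between iterations.
\begin{itemize}
\item[(I1)] $\mu$ is a distribution on $\Gamma$, and $h-\one\le z\le h$ for all $z\in\supp\mu$.
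\item[(I2)] If $h_i\ge1$, then $g_i(\mu)\ge0$.
\item[(I3)] $h\le y$ for every $y\in\Gamma$ with $g(y)\le0$. In particular, $h\le(K_1,\dots,K_n)$.
\item[(I4)] $\supp\mu$ has at most $n+1$ points.
\end{itemize}
They hold initially, and Open clearly preserves (I1), (I2) and (I4). For (I3), suppose $g(y)\le0$ and $h_i=y_i$. If $z_i=h_i$ throughout the support, then every support point has $z\le y$ and $z_i=y_i$. Assumption~\ref{a1} gives $g_i(z)\le g_i(y)\le0$, so $g_i(\mu)\le0$ and $h_i$ is not increased.

Each $i\in A$ has $h_i\ge1$, so $q\ge0$ by (I2). Also $w^i+e_i\le h$, so this point lies in $\Gamma$. Assumption~\ref{a1} gives $g_j(w^i+e_i)\ge g_j(w^i)$ for all $j\ne i$. Hence Lemma~\ref{lem:z} applies. The choice of $w^i$ has the following consequence.
\begin{quote}
$(*)$ If $j\in A$ and the $i$th coordinate of $w^j+e_j$ is $h_i-1$, then $i\in A$ and $|w^j+e_j|>|w^i|$.
\end{quote}
Indeed $j\ne i$, because the $j$th coordinate of $w^j+e_j$ is $h_j$. So $w^j\in L_i$ and $|w^j|\ge|w^i|$.

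By $(*)$, no selected point $w^i$ receives mass in Move. In case (b), $t\ne0$, so some selected point loses mass at a positive rate and $s$ is finite. After Move, the excess on $A$ is $q-sCt$, which is nonnegative in both cases. The excess of each buyer outside $A$ weakly increases. So Move preserves (I1)--(I3), as does Prune.

With slack variables, the polytope in Prune is described by at most $n+1$ equations in $O(n)$ nonnegative variables. A vertex therefore has at most $n+1$ support points, which gives (I4). Since $\mu$ is feasible, the standard Carath\'eodory reduction finds a vertex in $O(n^3)$ operations.

\emph{Step 2 (counting selections).} By (I3), the nondecreasing vector $h$ reaches a final value $h^*$, with $|h^*|\le H$. Call $(i,w)$ a \emph{selection} if $w=w^i$ in some iteration. We claim that there are at most $2n(n+1)|h^*|$ distinct selections.

Fix $i$ and $k\in\{1,\dots,h_i^*\}$. Consider the iterations in which, at Select, $h_i=k$ and $L_i\ne\emptyset$. By $(*)$, an empty $L_i$ stays empty until $h_i$ increases, so these iterations are consecutive. Again by $(*)$, the depth $m=|w^i|$ never decreases during them, and no point of depth at most $m$ enters $L_i$. Thus all points selected for $i$ at a given value of $m$ were in the support when that value was first reached. By (I4), there are at most $n+1$ of them.

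By (I1), $|h|-n\le m\le|h|-1$. If $|h|$ grows by $\Delta_{ik}$ over these iterations, then $m$ takes at most $n+\Delta_{ik}$ values. Since $\sum_k\Delta_{ik}\le|h^*|$, the number of selections is at most
\[
(n+1)\sum_{i\in N}\bigl(nh_i^*+|h^*|\bigr)=2n(n+1)|h^*| .
\]
The algorithm needs $g$ only at $0$ and at $w+e_i$ for selections $(i,w)$, because every support point is of this form. Storing these values, it makes at most
\begin{equation}\label{eq:count}
2n(n+1)|h^*|+1
\end{equation}
runs.

\emph{Step 3 (counting iterations).} Suppose Move reduces the mass of some $w^i$ to zero. By Step~2, that point does not re-enter $L_i$ while $h_i$ is unchanged. Once $h_i$ increases, it has the wrong $i$th coordinate. So the selection $(i,w^i)$ never recurs, and there are at most $2n(n+1)H$ such iterations.

In any other iteration, case (a) holds and $s=1$. Every buyer in $A$ then has zero excess, and Prune preserves this. Every buyer $i\notin A$ still has $z_i=h_i$ throughout the support. So either the algorithm stops or the next iteration increases $h$. There are at most $H+1$ such iterations. In total there are $O(n^2H)$ iterations, each taking $O(n^3)$ operations.

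\emph{Step 4 (the output).} At termination $g(\mu)\le0$. If $g_i(\mu)<0$, then $h_i=0$ by (I2), so $z_i=0$ on the support. With (I1), this makes $\mu$ a ladder equilibrium. Dominance follows from $z\le h\le y$, and the bound for the $\delta$-ladder follows from $H=nK$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:lower}}
\begin{proof}
Take constant valuations $v_i=1$ and budgets $B_i=r_i(K_i)$. Let $P_i(a)=a_i$ if $a_j\le B_j$ for all $j<i$, and $P_i(a)=0$ otherwise. This satisfies Assumption~\ref{a1}. By induction on $i$, a distribution on $\Gamma$ with $g(\mu)\le0$ has $z_i=K_i$ throughout its support. So the algorithm must return the point mass at $(K_1,\dots,K_n)$.

For each of the $H$ pairs $(i,k)$ with $0\le k<K_i$, form a variant in which buyer $i$ pays nothing when $a_i=r_i(k)$. It also satisfies Assumption~\ref{a1}. In this variant, the point with $y_i=k$ and $y_j=K_j$ for $j\ne i$ is budget-feasible, so the previous output violates dominance. A run at $a$ distinguishes the variant from $P$ only if $i$ is the first index with $a_i>B_i$ and $a_i=r_i(k)$. Each run therefore excludes at most one variant.
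\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:exist}}
\begin{proof}
\emph{Part 1.} For each $m\ge1$, take a ladder that ends at $0$ and whose consecutive rungs differ by at most $1/m$. Take a ladder equilibrium with at most $n+1$ support points, by Proposition~\ref{prop:ladder}. List its pacing vectors as $a^{m,0},\dots,a^{m,n}$, with repetition if necessary, and its weights as $\lambda^m_0,\dots,\lambda^m_n$. By compactness, along a subsequence,
\[
a^{m,0}\to\alpha^*,\qquad\lambda^m_k\to\lambda_k,\qquad\bigl(x(a^{m,k}\cdot v),P(a^{m,k})\bigr)\to(x^k,p^k)\quad(0\le k\le n).
\]
Since $\|a^{m,k}-a^{m,0}\|_\infty\le1/m$ and valuations are bounded, each $(x^k,p^k)$ is a limit outcome at $\alpha^*\cdot v$. Let the tie-breaking rule select $(x^*,p^*)=\sum_k\lambda_k(x^k,p^k)$ at this profile, and agree with $\mathcal M$ elsewhere.

The vector $p^*$ is the limit of the expected payments in the ladder equilibria, so $p^*\le B$. If $p_i^*<B_i$, then buyer $i$ underspends for all large $m$ in the subsequence. Hence $a_i^{m,0}=1$ for these $m$, and $\alpha_i^*=1$. So $\alpha^*$ is an \abspe.

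\emph{Part 2.} The set $\mathcal A=\{a:P(a)\le B\}$ contains $0$. Choose $\beta^1,\beta^2,\ldots\in\mathcal A$ so that the pairs $(\beta^j,\Rev(\beta^j))$ are dense in $\{(a,\Rev(a)):a\in\mathcal A\}\subseteq\mathbb R^{n+1}$. Repeat Part~1, now including $\beta_i^1,\dots,\beta_i^m$ among buyer $i$'s rungs in the $m$th ladder and using the equilibrium of Theorem~\ref{thm:alg}. Then $a^{m,k}\ge\beta^j$ for all $k$ and all $j\le m$. Taking limits and using density gives $\alpha^*\ge a$ for every $a\in\mathcal A$. Under Assumption~\ref{a3} we also have $\Rev(a^{m,k})\ge\Rev(\beta^j)$, so $\sum_ip_i^*\ge\Rev(a)$ for every $a\in\mathcal A$.

It remains to consider vectors $a$ whose payments are changed by tie-breaking. These satisfy $a\cdot v=\alpha^*\cdot v$, so they have the same tie-broken revenue as $\alpha^*$, and $a_i=\alpha_i^*$ unless $v_i$ is identically zero. In that case $p_i^*=0<B_i$, so $\alpha_i^*=1\ge a_i$.
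\end{proof}

\subsection{Missing Proofs from Section~\ref{sec:high}}

\subsubsection{Proof of Theorem~\ref{thm:scaling}}
Let $\rho=1-\delta$, and write $g(z)=P(\rho^z)-B$ for all $z\in\mathbb R^n_{\ge0}$. We first prove a proximity bound.

\begin{lemma}\label{lem:prox}
Suppose Assumptions~\ref{a1}, \ref{a3} and~\ref{a4} hold. Let $\mu$ and $\mu'$ be finitely supported distributions on $\mathbb R^n_{\ge0}$, with supports in the boxes $[c-\sigma\one,c]$ and $[c'-\sigma'\one,c']$. If $g(\mu)\le0$, and $g_i(\mu')\ge0$ whenever $c'_i>c_i$, then $c'-c\le n(\sigma+\sigma')\one$.
\end{lemma}
\begin{proof}
Let $d=c'-c$, and suppose $\max_id_i>n(\sigma+\sigma')$. The $n$ intervals $[d_i-\sigma',d_i+\sigma]$ cannot cover $(0,\max_id_i)$. Choose an uncovered $t$ in that range, and let $G=\{i:d_i>t\}\ne\emptyset$.

Take $z\in\supp\mu$ and $z'\in\supp\mu'$. The difference $z'_i-z_i$ lies in the $i$th interval, so it exceeds $t$ for $i\in G$ and is less than $t$ otherwise. Hence $a=\rho^{z+t\one}$ and $a'=\rho^{z'}$ have coordinate-wise minimum $a''=(a'_G,a_{N\setminus G})$. Assumption~\ref{a1} gives $P_G(a')\le P_G(a'')$ and $P_{N\setminus G}(a)\le P_{N\setminus G}(a'')$. Together with $\Rev(a'')\le\Rev(a)$, the second inequality gives $P_G(a'')\le P_G(a)$. By Assumption~\ref{a4},
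\[
P_G(\rho^{z'})\le P_G(a)\le\rho^{\kappa t}P_G(\rho^z).
\]
Averaging over $z$ and $z'$ yields $\sum_{i\in G}B_i\le\rho^{\kappa t}\sum_{i\in G}B_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Call $(\mu,c)$ a \emph{solution at spacing $\sigma$} if $c$ and $\supp\mu$ lie in $(\sigma\mathbb Z_{\ge0})^n$, $\supp\mu\subseteq[c-\sigma\one,c]$, $g(\mu)\le0$, and $g_i(\mu)=0$ whenever $c_i>0$. Let $\sigma_0$ be the least power of two that is at least $K$. Algorithm~\ref{alg} on the rungs $1,\rho^{\sigma_0}$ gives a solution at spacing $\sigma_0$, with $c=\sigma_0h^*$, in $O(n^3)$ runs.

Given a solution $(\bar\mu,\bar c)$ at spacing $2\sigma$, put $\ell_i=\max\{0,\bar c_i-(3n+1)\sigma\}$. Run Algorithm~\ref{alg} on the rungs $r_i(k)=\rho^{\ell_i+\sigma k}$, $0\le k\le K$. The proof of Theorem~\ref{thm:alg} does not use $r_i(0)=1$, so it still applies. View the output $\mu$ as a distribution on exponents, and let $c=\ell+\sigma h^*$. Then $\supp\mu\subseteq[c-\sigma\one,c]$, $g(\mu)\le0$, and $g_i(\mu)=0$ whenever $c_i>\ell_i$.

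Since $\bar c\ge\ell$ and $c\ge0$, Lemma~\ref{lem:prox} applies to $\mu$ and $\bar\mu$ in both orders. It gives $\|c-\bar c\|_\infty\le3n\sigma$. Hence $h_i^*\le6n+1$ for all $i$, and by~\eqref{eq:count} this stage makes $O(n^4)$ runs. If $g_i(\mu)<0$, then $\ell_i=c_i\ge\bar c_i-3n\sigma$, which by the definition of $\ell_i$ forces $c_i=\ell_i=0$. So $(\mu,c)$ is a solution at spacing $\sigma$.

After $\log\sigma_0=O(\log(\delta^{-1}\log R))$ stages we have a solution $(\mu,c)$ at spacing $1$. It has $c_i\le K$, since otherwise buyer $i$ would pay at most $\rho^K\bar V<B_i$ although $c_i>0$. So $\mu$ is an equilibrium on the $\delta$-ladder.

Finally, $\alpha_i^*>0$ for every $i$, since either $\alpha_i^*=1$ or $B_i=p_i^*\le\alpha_i^*\bar V$. Write $\alpha^*=\rho^{u^*}$. Express the ladder equilibria that converge to $\alpha^*$ in exponents, and let $c^m$ be the coordinate-wise maximum of the $m$th support. Then $c^m\to u^*$, the widths of these supports tend to zero, and buyers with $c^m_i>0$ exhaust their budgets. Applying Lemma~\ref{lem:prox} in both orders and taking the limit gives $\|c-u^*\|_\infty\le n$. So $\|z-u^*\|_\infty\le n+1$ for all $z\in\supp\mu$.
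\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:class}}
We use four known results. Here $[Q]=\{1,\dots,Q\}$.
\begin{itemize}
\item[(F1)] \citep{bab} There are constants $\lambda\ge1$ and $\varepsilon_0\in(0,1)$ such that randomized algorithms need $2^{\Omega(k)}$ queries to find $y$ with $\|f(y)-y\|_\infty\le\varepsilon_0$, given a map $f:[0,1]^k\to[0,1]^k$ that is $\lambda$-Lipschitz in $\ell_\infty$.
\item[(F2)] \citep{cglry} For $k\ge2$, finding a fixed point of a monotone map $f:[Q]^k\to[Q]^k$ with probability one takes $\Omega\bigl((\log Q/\operatorname{polylog}k)^{\lfloor\log_4(6k+4)\rfloor}\bigr)$ expected queries, even if the fixed point is promised to be unique.
\item[(F3)] \citep{cgly} A fixed point of any monotone map $f:[Q]^k\to[Q]^k$ can be found deterministically with $(\log Q)^{O(\log^2k)}$ queries.
\item[(F4)] \citep{hlsw} If $f:[0,1]^k\to[0,1]^k$ is $(1-\tau)$-Lipschitz in $\ell_1$ or in $\ell_\infty$, then a point with $\|f(y)-y\|\le\tau$ in that norm can be found deterministically with $O(k^2\log(1/\tau))$ queries.
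\end{itemize}

\begin{proof}[Proof of the upper bounds]
\emph{Step 1 (reduction to an approximate fixed point).} Let $\rho=1-\varepsilon$, let $K$ be as in the $\varepsilon$-ladder, and fix $\xi\in[1-\varepsilon,1]$. We take $\xi=1$ except when using Assumption~\ref{a2}. Put $g(z)=P(\xi\rho^z)-B$ for $z\in\mathbb Z^n_{\ge0}$. Define $\mu_u$, $\hat g$ and $\Phi$ on $\mathbb R^n_{\ge0}$, and $T$ on $[0,K]^n$, as in Section~\ref{app:interp}. One evaluation of $T$ takes at most $n+1$ runs.

Let $\eta=1/\lceil2R/\varepsilon\rceil$, so that $\varepsilon B_i/\bar V\ge2\eta$. Suppose $\|T(u)-u\|_\infty\le\eta$. We claim that $\alpha=\xi\rho^{\lfloor u\rfloor}$, with the distribution of $\xi\rho^z$ for $z\sim\mu_u$, is an $\varepsilon$-equilibrium. The support lies in the required box. If $\hat g_i(u)>\varepsilon B_i$, then~\eqref{eq:T} forces $u_i\ge K-\eta$. Buyer $i$ then always pays at most $\rho^{K-1}\bar V\le B_i$, a contradiction. If $\hat g_i(u)\le-\varepsilon B_i$, then~\eqref{eq:T} forces $u_i\le\eta<1$, so $\alpha_i=\xi\ge1-\varepsilon$. This proves the claim. Note that $\log(K/\eta)=O(\Lambda)$.

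\emph{Step 2 (Assumption~\ref{a1}).} Raising $u_j$ does not lower $\Phi_j$, by~\eqref{eq:lip}. It does not lower $\Phi_i$ for $i\ne j$, by Assumption~\ref{a1} applied for each $\theta$. So $\Phi$ and $T$ are monotone. Apply (F3) to the monotone map $z\mapsto\lfloor T(\eta z)/\eta\rfloor$ on $\{0,\dots,K/\eta\}^n$. A fixed point $z$ gives $\|T(\eta z)-\eta z\|_\infty\le\eta$. This proves the upper bound in part~2.

\emph{Step 3 (adding Assumption~\ref{a2}, \ref{a3} or~\ref{a4}).} We show that $T$ is nonexpansive, following~\citep{ct}. The truncation in~\eqref{eq:T} is nonexpansive in $\ell_1$ and in $\ell_\infty$, so it suffices to treat $\Phi$ on $[0,K]^n$.

Under Assumption~\ref{a3}, $\sum_ig_i$ is nonincreasing on $\{0,\dots,K\}^n$, and hence $\sum_i\hat g_i$ is nonincreasing on $[0,K]^n$. Let $u^+$ and $u^-$ be the coordinate-wise maximum and minimum of $u$ and $u'$. Monotonicity of $\Phi$ gives
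\[
\|\Phi(u)-\Phi(u')\|_1\le\sum_i\bigl(\Phi_i(u^+)-\Phi_i(u^-)\bigr)\le\sum_i(u_i^+-u_i^-)=\|u-u'\|_1 .
\]

Under Assumption~\ref{a2}, let $\phi_z(\xi)=\Rev(\xi\rho^z)$. The assumption with $G=N$, together with nonnegativity of revenue, gives $\phi_{z'}(\xi')\le\phi_z(\xi)$ whenever $z\le z'$ and $\xi'<\xi$. In particular, each $\phi_z$ is nondecreasing and has at most countably many discontinuities. Draw $\xi$ uniformly from $(1-\varepsilon,1)$. With probability one, every $\phi_z$ is continuous at $\xi$, and letting $\xi'\uparrow\xi$ shows that $\sum_ig_i$ is nonincreasing. The preceding display then applies.

Under Assumption~\ref{a4}, $g(z+k\one)\le g(z)$ for integers $k\ge0$. For $t\ge0$, write $t+\theta=k+\theta'$ with $k=\lfloor t+\theta\rfloor$. Then $\theta'$ is uniform on $[0,1)$, and $\lfloor u+(t+\theta)\one\rfloor=\lfloor u+\theta'\one\rfloor+k\one$. Hence $\hat g(u+t\one)\le\hat g(u)$. With $t=\|u-u'\|_\infty$, we get
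\[
\Phi(u')\le\Phi(u+t\one)\le\Phi(u)+t\one .
\]
By symmetry, $\Phi$ is nonexpansive in $\ell_\infty$.

In each case, apply (F4) to $f(y)=(1-\tau)T(Ky)/K$ with $\tau=\eta/(2K)$. The resulting point $u=Ky$ has $\|T(u)-u\|_\infty\le2K\tau=\eta$. This takes $O(n^3\Lambda)$ runs and proves part~3.
\end{proof}

\begin{proof}[Proof of the lower bounds]
We may assume $n=2k$, by adding an inert buyer when $n$ is odd. In both constructions, $X=[0,1]^n$ and $v_i(x)=x_i$, and bids are nonnegative multiples $a_iv_i$. The allocation $x(a)$ is continuous, and $P_i(a)=a_ix_i(a)$. We will have $\varepsilon\le\frac19$ and $P_i(a)/B_i\ge2a_i$. Since $2(1-\varepsilon)^2>1+\varepsilon$, an $\varepsilon$-equilibrium then has $\alpha_i<1-\varepsilon$ for every $i$, and therefore
\begin{equation}\label{eq:tight}
1-\varepsilon\le\mathbb E[P_i(a)]/B_i\le1+\varepsilon\qquad(i\in N).
\end{equation}

\emph{Part 1.} Let $f$ be as in (F1), and let $\clip$ denote coordinate-wise truncation to $[0,1]$. For $y,y'\in[0,1]^k$, define
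\[
D(y,y')=\sum_{j=1}^k(y_j+y'_j-1),\qquad F(y,y')=\bigl(\clip(f(y)-\lambda D(y,y')\one),\ \one-y\bigr).
\]
Every $F_i$ is nonincreasing in every variable. It is $\lambda_i$-Lipschitz in $\ell_\infty$, where $\lambda_i=(n+1)\lambda$ for $i\le k$ and $\lambda_i=1$ for $i>k$. Set
\[
s(a)=\clip(4a-\one),\qquad x_i(a)=\frac1{1+F_i(s(a))},\qquad B_i=\frac14,\qquad\varepsilon=\frac{\varepsilon_0}{84\lambda n}.
\]
Each $x_i$ lies in $[\frac12,1]$ and is nondecreasing in all bids. So Assumptions~\ref{a2}--\ref{a5} hold, with $\kappa=\kappa'=1$. A run needs one query to $f$.

For $a$ in the box of Definition~\ref{def:approx}, $\|s(a)-s(\alpha)\|_\infty\le4\varepsilon$, and so $|4a_ix_i(a)-4\alpha_ix_i(\alpha)|\le20\lambda_i\varepsilon$. By~\eqref{eq:tight}, $|4\alpha_ix_i(\alpha)-1|\le21\lambda_i\varepsilon$. Multiplying by $1+F_i(s(\alpha))\le2$ and truncating gives
\[
|s_i(\alpha)-F_i(s(\alpha))|\le42\lambda_i\varepsilon .
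\]
Write $s(\alpha)=(y,y')$. The last $k$ coordinates give $|D(y,y')|\le21n\varepsilon$. The first $k$ then give
\[
\|y-f(y)\|_\infty\le42(n+1)\lambda\varepsilon+21n\lambda\varepsilon\le\varepsilon_0 .
\]
By (F1), finding $\alpha$ takes $2^{\Omega(n)}$ runs.

\emph{Part 2.} Let $Q=2^n$, and let $f:[Q]^k\to[Q]^k$ be monotone with a unique fixed point. As in the reduction to supermodular games in~\citep{epry}, double the variables by setting $F(z,z')=(f(z'),z)$. Then $F$ is monotone on $[Q]^n$, it has a unique fixed point $z^*$, and $F_i$ does not depend on the $i$th variable. Its interpolation $\hat F(u)=\mathbb E_\theta[F(\lfloor u+\theta\one\rfloor)]$ on $[1,Q]^n$ is continuous and monotone, agrees with $F$ at integer points, and has $\hat F_i$ independent of $u_i$.

Let $s:[0,\infty)\to[1,Q]$ be continuous and nondecreasing, with $s(t)=j$ whenever $j\in[Q]$ and $|t-j|\le\frac13$. Apply it coordinate-wise, and set
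\[
x_i(a)=\frac1{\hat F_i(s(2Qa))},\qquad B_i=\frac1{2Q},\qquad\varepsilon=\frac1{9Q}.
\]
The allocation $x_i$ is independent of $a_i$ and nonincreasing in $a_{-i}$, so Assumptions~\ref{a1} and~\ref{a5} hold. Also $\Lambda=O(n)$, and a run needs at most $n+1$ queries to $f$.

Given an $\varepsilon$-equilibrium, let $y=2Q\alpha$, $z^+=\lceil s(y)\rceil$ and $z^-=\lfloor s((1-\varepsilon)y)\rfloor$. Throughout the box of Definition~\ref{def:approx}, $F(z^-)\le\hat F(s(2Qa))\le F(z^+)$. Hence~\eqref{eq:tight} gives
\[
y_i\le\frac{1+\varepsilon}{1-\varepsilon}F_i(z^+)\le F_i(z^+)+\frac13,\qquad
(1-\varepsilon)y_i\ge(1-\varepsilon)^2F_i(z^-)\ge F_i(z^-)-\frac13 .
\]
Applying $s$ and rounding yields $z^+\le F(z^+)$ and $z^-\ge F(z^-)$. Iterating $F$ from these two points reaches a fixed point above $z^+$ and a fixed point below $z^-$. By uniqueness, $z^+\le z^*\le z^-\le z^+$. So $\alpha$ determines $z^*$, and with it the fixed point of $f$. By (F2), the expected number of runs is at least $n^{\Omega(\log n)}/(n+1)=n^{\Omega(\log n)}$.
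\end{proof}

\end{document}
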